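\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}

\newcommand{\bA}{\mathbb A}\newcommand{\bP}{\mathbb P}\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bF}{\mathbb F}\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}\newcommand{\sG}{\mathscr G}\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}\newcommand{\sR}{\mathscr R}\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}\newcommand{\fm}{\mathfrak m}
\newcommand{\ir}{[\tfrac1r]}\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
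\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{que}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}

\begin{document}

\title{The Nisnevich conjecture for tamely ramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular local ring $R$ and a regular parameter $r$, the Nisnevich conjecture says that generically trivial torsors over $R\ir$ under a totally isotropic reductive $R$-group are trivial. We extend it to groups that are defined only over $R\ir$ and have a tamely ramified maximal torus. We prove the extension when $R$ contains a field, and for quasi-split groups whenever $R$ and $R/(r)$ are unramified. For wildly ramified groups it fails in every positive characteristic. In equal characteristic we also obtain the analogue for unstable $K_1$. The main tool is a Lindel type lemma for relative curves with multiple fibers.
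\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The Nisnevich conjecture and groups that ramify along the divisor}

Nisnevich \cite[Conjecture 1.3]{Nis89} proposed the following extension to reductive groups of a question of Quillen \cite{Qui76} about vector bundles. The isotropy condition, recalled in \S\ref{conv}, was added later because of counterexamples of Fedorov \cite[Proposition 4.1]{Fed21}.

\begin{conj}[Nisnevich]\label{conj}
Let $(R,\fm)$ be a regular local ring, let $r\in\fm\setminus\fm^2$, and let $G$ be a totally isotropic reductive $R$-group scheme. Then
\begin{equation}\label{star}\tag{$\ast$}
\Ker\bigl(H^1(R\ir,G)\to H^1(\Frac(R),G)\bigr)=\{*\}.
\end{equation}
\end{conj}

The conclusion involves only the restriction of $G$ to $R\ir$, and many natural groups over this ring have no reductive model over $R$. Examples are found among the orthogonal groups of forms $q_0\perp rq_1$, the unitary groups for the extension $R[\sqrt r]$, and the special linear groups of cyclic algebras $(\chi,r)$. This leads to a question that is implicit in the formulation of \cite[Theorem 1.3]{Ces24}.

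\begin{que}\label{que}
Does \eqref{star} hold for totally isotropic reductive groups defined only over $R\ir$?
\end{que}

We show that the answer is positive for tame ramification and negative for wild ramification. Call a reductive $R\ir$-group \emph{tame} if it has a maximal torus that splits over a finite \'etale cover of $R\ir$ tamely ramified along $r=0$. Groups that extend to reductive $R$-groups are tame. If $R/(r)$ has characteristic $0$, then so is every group that has a maximal torus, in particular, every quasi-split group. A regular local ring of residue characteristic $p$ is \emph{unramified} if it contains a field or $p\notin\fm^2$.

\begin{thm}\label{main-ann}
Let $(R,\fm)$ be a regular local ring, let $r\in\fm\setminus\fm^2$, and let $G$ be a tame reductive $R\ir$-group. Every generically trivial $G$-torsor over $R\ir$ is trivial in each of the following cases:
\begin{enumerate}[label=\upshape(\alph*)]
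\item $R$ contains a field and $G$ is totally isotropic;
\item $R$ and $R/(r)$ are unramified and $G$ is quasi-split.
\end{enumerate}
Without tameness this is false in every characteristic $p>0$, even for a quasi-split, semisimple, simply connected $G$ and a local ring $R$ of $\bA^5_{\bF_p}$.
\end{thm}

Theorem \ref{main} is a semilocal version over more general base rings, and Proposition \ref{wild} gives the counterexample. Three things remain open. We do not know whether (a) holds for groups that have no maximal torus over $R\ir$. In mixed characteristic we treat only quasi-split groups. We do not settle Conjecture \ref{conj} itself for general ramified $R$ or $R/(r)$.

At the end of the introduction of \cite{Ces24}, \v{C}esnavi\v{c}ius asks for analogues of his results for the unstable $K_1$-functor. Our proof of (a) works in families and gives the following such analogue, see Corollary \ref{K1}. For applications to reductive models and to quadratic forms, see Corollaries \ref{models} and \ref{forms}.

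\begin{cor}\label{K1-ann}
In case {\upshape(a)}, if every nontrivial semisimple normal subgroup of $G$ contains $\bG_m^2$, then
\[
K_1^G(R\ir)\hookrightarrow K_1^G(\Frac(R)).
\]
\end{cor}

\subsection{Known cases}
The earlier work closest to Theorem \ref{main-ann} is as follows.
\begin{enumerate}[label=(\arabic*)]
\item For tori, Conjecture \ref{conj} follows from \cite{CTS87}. For $\GL_n$, it is due to Bhatwadekar--Rao \cite{BR83} and Popescu in equal characteristic, to Gabber \cite{Gab81} in dimension $\le3$, and to Li \cite{Li26} in dimension $4$. Nisnevich \cite{Nis89} treated quasi-split groups in dimension $2$ with infinite residue field.
\item In equal characteristic, the conjecture was proved by Fedorov \cite{Fed21} over infinite fields and by \v{C}esnavi\v{c}ius \cite{Ces24} in general, the latter with isotropy required only modulo $r$. Both need $G$ to extend to a reductive $R$-group.
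\item In mixed characteristic, \cite[Theorem 1.3 (2)]{Ces24} assumes that $R$ is geometrically regular over a Dedekind ring $\cO$ containing $r$. It covers quasi-split groups that either extend to $R$ or, as in work of Kisin--Pappas \cite{KP18}, descend to $\cO\ir$. The latter may be wildly ramified, but they are constant along the divisor. Further variants are in \cite{GL23}.
\item If $r$ is allowed to be a unit, then \eqref{star} becomes the Grothendieck--Serre conjecture. For unramified rings of mixed characteristic, it was proved for quasi-split groups in \cite{Ces22}, for totally isotropic groups in \cite{CF23}, and in general in \cite{Liu26}.
\item Question \ref{que} has a global counterpart over $k[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $k$ of characteristic $0$, conjectured by Chernousov--Gille--Pianzola \cite{CGP17} and proved by Stavrova \cite{Sta21}. There, too, the group is assumed to have a maximal torus.
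\end{enumerate}

\subsection{The main difficulty}
The geometric approach to such problems spreads the torsor and the group over a smooth $R$-curve $C$ with a section. One makes the group constant by passing to a finite \'etale cover of $C$, and then descends the torsor to $\bA^1_R$. For a ramified group, the natural cover on which the group becomes constant is \'etale only over $C\ir$: inertia acts on it by conjugation, and inertia need not be central in the monodromy group of the torus. The resulting curve has multiple fibers over $r=0$, of varying multiplicities, so it admits no \'etale map to $\bA^1_R$.

We therefore change the target. A fiber of multiplicity $e$ is modeled on the curve $y^e=rv$ with $v$ invertible. After $r$ is inverted, all these models become the same $\bG_m$, in which they occupy the disjoint circles $|y|=|r|^{1/e}$. So there is still an excisive map to the affine line over $R\ir$, and this suffices.

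\subsection{The stages of the proof of Theorem \ref{main-ann}}
After the preliminaries of \S\ref{sec:tame}, there are four steps.
\begin{enumerate}[label=(\arabic*)]
\item In \S\ref{sec:fib}, we build a curve $C$ along which $r$ is essentially constant and on which the bad locus of the torsor is $R$-finite.
\item In \S\ref{sec:equate}, we make the group constant over a tame cover of $C$ to which the section lifts.
\item In \S\ref{sec:Lindel}, we map this cover excisively to $\bA^1_{R[1/r]}$.
\item In \S\ref{sec:A1}, we descend the torsor to the affine line, where a theorem of \v{C}esnavi\v{c}ius--Fedorov applies. We also remove the assumption of infinite residue fields made in the earlier steps.
\end{enumerate}
We assemble these in \S\ref{sec:main} and treat wild ramification in \S\ref{sec:wild}.

\subsection{Conventions and notation}\label{conv}
A reductive group $G$ over a scheme $S$ is \emph{totally isotropic} if, Zariski locally on $S$, each factor in the canonical decomposition of $G^{\mathrm{ad}}$ into Weil restrictions of simple groups contains $\bG_m$, see \cite[Definition 1.1]{Ces24}. This is stable under base change. We call $G$ \emph{quasi-split} if it has a Borel subgroup; it is then totally isotropic. We write $\sR_u(P)$ for the unipotent radical of a parabolic $P$, and we allow $P=G$. Torsors under $\sR_u(P)$ over affine schemes are trivial. A \emph{curve} has pure relative dimension $1$.

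For a semilocal ring $R$, we let $R(t)$ be the localization of $R[t]$ at the polynomials that are nonzero modulo every maximal ideal of $R$. It is semilocal with infinite residue fields.

\section{Tame covers and tame tori}\label{sec:tame}

\subsection{Regular pairs}\label{pairs}
A \emph{regular pair} $(R,r)$ consists of a regular semilocal domain $R$ whose maximal ideals $\fm$ all have the same residue characteristic, and an element $r$ that lies in $\fm\setminus\fm^2$ for every $\fm$. A \emph{tame cover} of $R\ir$ is a nonzero finite \'etale $R\ir$-algebra that is tamely ramified at the generic points of $V(r)$.

Let $R'$ be the normalization of $R$ in a connected tame cover. By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, \'etale locally on $R$ the finite $R$-algebra $R'$ is a product of algebras $R[r^{1/e}]$ with $e\in R^\times$. Hence:
\begin{itemize}
\item the radical of $rR'$ is generated by an element $\rho$, and $(R',\rho)$ is a regular pair;
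\item $R'/(\rho)$ is finite \'etale over $R/(r)$;
\item $V(\rho)=\bigsqcup_e D_e$, where $e\in R^\times$ and $\rho^e/r$ is a unit near $D_e$.
\end{itemize}
Tame covers are stable under composition, fiber products, and Galois closure. A nonzero finite \'etale algebra that is split by a tame cover is tame.

\subsection{Tame groups}\label{tamegroups}
An $R\ir$-torus is \emph{tame} if it splits over a tame cover. Tori over normal Noetherian schemes are isotrivial \cite[X, 5.16]{SGA3}. So, by Abhyankar's lemma, a torus is tame if and only if it extends to a torus over $R[r^{1/N}]$ for some integer $N$ invertible in $R$. This second description is suited to limit arguments.

A reductive $R\ir$-group is \emph{tame} if it has a tame maximal torus. If a tame group has a Borel subgroup, then every maximal torus of that Borel is tame, because it splits over any connected cover over which the group splits.

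\begin{lem}\label{tori}
For a regular pair $(R,r)$ and a tame $R\ir$-torus $T$, every generically trivial $T$-torsor is trivial.
\end{lem}

\begin{proof}
We follow the method of \cite{CTS87}. Choose a flasque resolution $1\to F\to Q\to T\to1$ that is split by a tame Galois cover \cite[Lemma 0.6, Proposition 1.3]{CTS87}. The torus $Q$ is a product of Weil restrictions of $\bG_m$ from tame covers. By \S\ref{pairs}, these covers are localizations of regular semilocal rings, so their Picard groups vanish. Thus $H^1(R\ir,Q)=0$, and $H^1(R\ir,T)$ injects into $H^2(R\ir,F)$. Since $F$ is flasque and $R\ir$ is regular, the latter group injects into $H^2(\Frac(R),F)$ by \cite[Theorem 2.2]{CTS87}.
\end{proof}

\section{Fibrations into curves along which $r$ is constant}\label{sec:fib}

The following lemma is a variant of the presentation lemmas of Quillen \cite[Lemma 5.12]{Qui73} and of \cite[Proposition 4.1]{Ces22}. Its additional feature is that the first coordinate is divisible by $r$.

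\begin{lem}\label{present}
Let $\cO$ be a field or a discrete valuation ring, with infinite residue field $k$. Let
\begin{itemize}
\item $X$ be a smooth, affine, integral $\cO$-scheme of relative dimension $d\ge2$;
\item $D=V(r)\subset X$ be an $\cO$-smooth divisor, and $x_1,\dots,x_n\in D_k$ with $n\ge1$;
\item $Y\subset X$ be a closed subscheme of codimension $>\dim(\cO)$ with no irreducible component in $D$.
\end{itemize}
There is an $\cO$-morphism $f=(f_1,\dots,f_{d-1})\colon X\to\bA^{d-1}_\cO$ such that $r$ divides $f_1$, the restriction $f|_Y$ is finite, and $f$ is smooth at every $x_j$ and at every point of $Y\cap f^{-1}(f(x_j))$.
\end{lem}

\begin{proof}
Fix a closed immersion $X\subset\bA^m_\cO$ with coordinates $t_1,\dots,t_m$. Let $\ov Y$ and $\ov Y_1$ be the schematic closures of $Y$ and $Y\cap D$ in $\bP^m_\cO$, and let $H$ be the hyperplane at infinity. The closure of $X$ has dimension $d+\dim(\cO)$, so
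\[
\dim\ov Y\le d-1,\qquad \dim\ov Y_1\le d-2,\qquad \dim(\ov Y\cap H)\le d-2,\qquad \dim(\ov Y_1\cap H)\le d-3.
\]
As $k$ is infinite, there are linear forms $\ell_1,\dots,\ell_{d-1}$ in the $t_i$ such that
\[
\ov Y\cap H\cap V(\ell_1,\dots,\ell_{d-1})=\emptyset\quad\text{and}\quad \ov Y_1\cap H\cap V(\ell_2,\dots,\ell_{d-1})=\emptyset;
\]
by properness, it is enough to arrange this over $k$. Let $\Phi_\alpha$ be finitely many forms that cut out $\ov Y_1$. On $Y$, the dehomogenization of $\Phi_\alpha$ equals $rb_\alpha$ for some polynomial $b_\alpha$. Fix an integer $a>2$ that exceeds every $\deg b_\alpha$. For polynomials $v_1,\dots,v_{d-1}$ over $\cO$ of degree $\le2$, put
\[
f_1=r(\ell_1^a+v_1)\quad\text{and}\quad f_i=\ell_i^a+v_i\ \text{ for } i\ge2.
\]

We first show that $f|_Y$ is finite for every choice of the $v_i$. It is affine, so it suffices to check the valuative criterion of properness. Let $y$ be a point of $Y$ with values in a valued field in which $\cO$ is bounded by $1$, and suppose that $\mu=\max_i|t_i(y)|>1$. We must find an $i$ with $|f_i(y)|>1$. The point $y$ specializes to some $\ov y\in\ov Y\cap H$, and a form of degree $c$ that does not vanish at $\ov y$ has absolute value $\mu^c$ at $y$. If $\ell_i(\ov y)\ne0$ for some $i\ge2$, then $|f_i(y)|=\mu^a$. Otherwise $\ell_1(\ov y)\neq0$ and $\ov y\notin\ov Y_1$. Then some $\Phi_\alpha$ does not vanish at $\ov y$, so $1\le|(rb_\alpha)(y)|\le|r(y)|\mu^{a-1}$. Hence $|f_1(y)|=|r(y)|\mu^a>1$.

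Smoothness at the required points depends only on the reductions of the $v_i$, which range over an affine space over $k$. Let $x$ be a point of $X$ over $x_j$ with values in an algebraically closed field $\Omega$. For $y\in Y(\Omega)\cup\{x\}$, call $(v_i)$ \emph{bad at $y$} if $f(y)=f(x)$ and the $df_i$ are linearly dependent at $y$. If $y\ne x$, then the $1$-jet at $y$ and the value at $x$ of a polynomial of degree $\le2$ may be prescribed independently. Note also that $f_1(x)=0$. There are three cases.
\begin{itemize}
\item If $y\notin D$, then being bad at $y$ has codimension $(d-1)+2$. These $y$ vary in dimension $\le d-1$.
\item If $y\in D$ and $y\ne x$, then $f(y)=f(x)$ imposes $d-2$ conditions. At $y$ we have $df_1=(\ell_1^a+v_1)(y)\,dr$ with $dr\neq0$, so dependence imposes at least one more. These $y$ vary in dimension $\le d-2$.
\item If $y=x$, then the same formula for $df_1$ shows that being bad has positive codimension.
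\end{itemize}
So the tuples that are bad at some $y$ are not dense over $\Omega$. Since $k$ is infinite, some $k$-point avoids them for all $j$ at once, and any lift of it to $\cO$ works.
\end{proof}

\begin{prop}\label{curve}
Let $\cO$ be a field or a discrete valuation ring, with infinite residue field $k$, and let $X$ be a smooth, affine, integral $\cO$-scheme. Let $r$ be either a uniformizer of $\cO$ or an equation of an $\cO$-smooth divisor of $X$. Let $R$ be the semilocal ring of $X$ at points $x_1,\dots,x_n\in V(r)_k$. Let $Y\subset X$ be a closed subscheme of codimension $>\dim(\cO)$ that has no irreducible component in $V(r)$ and contains some $x_j$. Then there are
\begin{enumerate}[label=\upshape(\roman*)]
\item a smooth, affine, connected $R$-curve $C$;
\item an $R$-finite closed subscheme $Z\subset C$ and a section $s\in Z(R)$;
\item an $\cO$-morphism $\nu\colon C\to X$ such that $\nu\circ s$ is the canonical map, $\nu^{-1}(Y)\subset Z$, and $\nu^*(r)$ divides the element $r\in R$.
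\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $V(r)$ is $\cO$-smooth. The nonempty set $Y\cap V(r)$ has codimension $\ge\dim(\cO)+2$, so $X$ has relative dimension $d\ge2$. Take $f$ from Lemma \ref{present}. Since $f$ is smooth at the $x_j$, the function $f_1/r$ is a unit in $R$. Put $C=X\times_{\bA^{d-1}_\cO}\Spec R$, let $\nu$ be the first projection, let $s$ be the diagonal section, and put $Z=\nu^{-1}(Y)\cup s$. Then $\nu^*(r)$ divides $\nu^*(f_1)\in R^\times r$. The scheme $Z$ is $R$-finite, and $C$ is $R$-smooth at its closed points. We replace $C$ by a smooth affine neighborhood of $Z$, and then by the connected component that contains $s$, shrinking $Z$ accordingly.

If $r$ is a uniformizer of $\cO$, then $Y$ has codimension $\ge2$. By \cite[Proposition 4.1]{Ces22}, some affine neighborhood $U$ of the $x_j$ is a smooth curve over an affine open $S$ of an affine space over $\cO$, with $Y\cap U$ finite over $S$. We then argue in the same way with $U\times_S\Spec R$.
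\end{proof}

\section{Ramifying the relative curve to make the group constant}\label{sec:equate}

Lemmas that equate two group schemes over a finite \'etale cover with a section go back to Ojanguren--Panin \cite{OP01}; see also \cite[Proposition 5.1]{PSV15} and \cite[Lemma 5.1]{Ces22}. We need a version over a base that is not semilocal, and we obtain it by allowing tame ramification.

\subsection{Pointed covers}
Fix a regular pair $(R,r)$. An \emph{$R$-pointed pair} is a regular pair $(B,\rho)$ with infinite residue fields, equipped with ring maps $R\to B\xrightarrow{s}R$ whose composite is the identity, such that $\rho B$ is the radical of $rB$. Then $s(\rho)$ generates $rR$.

A \emph{pointed cover} of $B$ is the normalization $B'$ of $B$ in a connected tame cover of $B\ir$, together with a map $B'\ir\to R\ir$ that extends $s$. This map sends $B'$ into the normal ring $R$. So $B'$ is again an $R$-pointed pair, and pointed covers may be composed. When a construction gives a disconnected cover, we keep the component through which $s$ factors.

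\begin{lem}\label{killtorsor}
Let $B$ be an $R$-pointed pair, let $T$ be a tame $R\ir$-torus, and let $\tau$ be a $T$-torsor over $B\ir$ such that $s^*\tau$ is trivial. Then $\tau$ is trivial over $B'\ir$ for some pointed cover $B'$ of $B$.
\end{lem}

\begin{proof}
In the first two steps we assume that $T$ extends to an $R$-torus, which we also call $T$.

\emph{Step 1: extending $\tau$.} Let $j$ and $i$ be the inclusions of $\Spec B\ir$ and $V(\rho)$ into $\Spec B$, and let $L$ be the cocharacter sheaf of $T$. On the small \'etale site, the sequence $0\to T\to j_*T\to i_*L\to0$ is exact, and $R^1j_*T=0$ because regular local rings are factorial. We get an exact sequence
\[
H^1(B,T)\to H^1(B\ir,T)\xrightarrow{\ \partial\ }H^1(B/(\rho),L),
\]
compatible with \'etale base change and with pullback along $s$. The $L$-torsor $\partial\tau$ therefore has a point over $R/(r)$. Its connected components are finite \'etale over the normal ring $B/(\rho)$ by \cite[X, 5.14]{SGA3}. By taking a disjoint union of finitely many of them, with repetitions, we get a finite \'etale $B/(\rho)$-algebra of constant degree that has an $R/(r)$-point and kills $\partial\tau$.

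The residue fields are infinite, so this algebra is $(B/(\rho))[z]/(F)$ for a monic $F$, and we may take the point to be $z=0$. Lift $F$ to a monic $\wt F\in B[z]$ with $s(\wt F(0))=0$. Since $\rho$ lies in the Jacobson radical, $B[z]/(\wt F)$ is finite \'etale over $B$. After passing to this pointed cover, $\tau$ extends to a $T$-torsor over $B$, which we still call $\tau$. The torsor $s^*\tau$ over $R$ is generically trivial, so it has a point $x\in\tau(R)$ by \cite[Theorem 4.1]{CTS87}.

\emph{Step 2: a multisection through $x$.} This is the Bertini argument of \cite{OP01}. Let $c$ be the rank of $T$. A Galois stable, very ample lattice polytope in the character lattice gives a projective toric compactification of $T$ with an equivariant ample line bundle. Twisting it by $\tau$ gives a projective $B$-scheme $\ov\tau$ that contains $\tau$ as a fiberwise dense open.

Fix a large $m$. On each closed fiber of $\ov\tau$, consider the sections of $\sO(m)$ that vanish at the point of $x$ on that fiber, if there is one. They generate the cotangent space at that point and the $1$-jets at all other geometric points. By a dimension count, $c$ general such sections cut out an \'etale scheme that misses $\ov\tau\setminus\tau$. By Serre vanishing, they lift, simultaneously for all the closed fibers, to sections over $\ov\tau$ that vanish on $x$. The zero scheme of these lifts is proper over $B$. Along the closed fibers it is \'etale and lies in $\tau$, so the same holds everywhere. It contains $x$, so it gives the desired pointed cover.

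\emph{Step 3: the general case.} Choose an $N$ invertible in $R$ such that $T$ extends over $\wt R=R[r^{1/N}]$. Put $U=\Spec B\ir$ and $\wt U=U\otimes_R\wt R$. The cover $\wt U$ is connected because its pullback along $s$ is, and the normalization of $B$ in it is an $\wt R$-pointed pair. Steps 1 and 2 give a tame cover $V\to\wt U$ that has an $\wt R\ir$-point over $s$ and trivializes $\tau$.

The Weil restriction $U_1=\Res_{\wt U/U}(V)$ is finite \'etale over $U$ and has an $R\ir$-point over $s$. It is tame because it is split by the Galois closure of $V\to U$. The adjunction map $U_1\times_U\wt U\to V$ shows that $\tau$ is trivial over a degree $N$ cover of $U_1$. By corestriction, $N\tau=0$ over $U_1$.

So $\tau|_{U_1}$ is induced from a $T[N]$-torsor $\sigma$. Since $s^*\tau$ is trivial, we may subtract from $\sigma$ the base change of $s^*\sigma$, and so assume that $s^*\sigma$ is trivial. Over a tame cover, $\sigma$ becomes a $\mu_N^c$-torsor, so $\sigma$ is itself a tame cover of $U_1$. It is pointed and it trivializes $\tau$.
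\end{proof}

\begin{prop}\label{equate}
Let $B$ be an $R$-pointed pair. Let $\sT\subset\sP\subset\sG$ be a tame maximal torus and a parabolic subgroup of a reductive $B\ir$-group, and let $T\subset P\subset G$ be their $s$-pullbacks. For some pointed cover $B'$ of $B$, there is an isomorphism
\[
(\sG,\sP,\sT)_{B'[1/r]}\simeq(G,P,T)_{B'[1/r]}.
\]
\end{prop}

\begin{proof}
The torus $T$ is tame by the second description in \S\ref{tamegroups}. Let $J$ be the $B\ir$-scheme of isomorphisms between the root data of $(\sG,\sT)$ and $(G,T)_{B[1/r]}$. It becomes constant over a tame Galois cover that splits both tori, so its connected components are tame covers. The identity of $(G,T)$ is a point of $J$ over $s$. Let $J_0$ be the component that contains it. As $J_0$ is connected, the universal isomorphism over $J_0$ matches the roots of $\sP$ with those of $P$.

By the isomorphism theorem \cite[XXIII, 4.1]{SGA3}, the isomorphisms $(\sG,\sT)\simeq(G,T)$ that induce the universal one form a torsor over $J_0$ under the tame torus $T/Z(G)$. They all carry $\sP$ to $P$. This torsor is trivial along $s$, so Lemma \ref{killtorsor} applies.
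\end{proof}

\section{A Lindel trick for relative curves with multiple fibers}\label{sec:Lindel}

For the trivial cover, the following is a standard descendant of Lindel's lemma \cite{Lin81}, see \cite[Lemma 6.3]{Ces22}. In general $B'$ is not smooth over $R$, and the map exists only after $r$ is inverted.

\begin{prop}\label{Lindel}
Let
\begin{itemize}
\item $(R,r)$ be a regular pair with infinite residue fields;
\item $C$ be a smooth, affine, connected $R$-curve and $Z\subset C$ a nonempty $R$-finite closed subscheme;
\item $B$ be the semilocal ring of $C$ at the closed points of $Z$, so that $(B,r)$ is a regular pair;
\item $B'$ be the normalization of $B$ in a connected tame cover of $B\ir$, and $Z'\subset\Spec B'$ the preimage of $Z$.
\end{itemize}
There is a flat $R\ir$-morphism $\varphi\colon\Spec B'\ir\to\bA^1_{R[1/r]}$ that maps $Z'\ir$ isomorphically onto a closed subscheme whose scheme-theoretic preimage is $Z'\ir$.
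\end{prop}

\begin{proof}
Let $\rho$ generate the radical of $rB'$ and write $V(\rho)=\bigsqcup_eD_e$ as in \S\ref{pairs}. Each $D_e$ is finite \'etale over $B/(r)$, so it is a localization of a smooth $R/(r)$-curve.

\emph{The target.} For each $e$ that occurs, put
\[
M_e=\Spec R[y,v_e^{\pm1}]/(y^e-rv_e).
\]
Then $M_e\ir=\bG_{m,R[1/r]}$ with coordinate $y$. The function $y$ is a nonzerodivisor on $M_e$, and its zero scheme is $\bG_{m,R/(r)}$ with coordinate $v_e$. Glue the $M_e$ along $\bG_{m,R[1/r]}$ to get an $R$-scheme $M$. For $e<e'$ we have $y^{e'-e}=v_{e'}/v_e$, so the coordinate rings of $M_e$ and $M_{e'}$ together generate $R[\frac1r,y^{\pm1}]$. Hence $M$ is separated.

The function $\rho^e/r$ is a unit on the complement of $\bigcup_{e'\neq e}D_{e'}$. So $y\mapsto\rho$ and $v_e\mapsto\rho^e/r$ define an $R$-morphism
\[
\varphi\colon\Spec B'\to M.
\]

\emph{The choice of $\rho$.} The closed points of $\Spec B'$ are those of the $R$-finite scheme $Z'$. They lie on $V(\rho)$ and over maximal ideals $\fm$ of $R$. For each $\fm$ and $e$, let $\varepsilon_{\fm,e}$ be the first infinitesimal neighborhood of the closed points in the curve $(D_e)_{R/\fm}$. We claim that $\rho$ may be chosen so that every map
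\[
\rho^e/r\colon\varepsilon_{\fm,e}\to\bG_{m,R/\fm}
\]
is a closed immersion.

Multiplying $\rho$ by a unit $u$ multiplies this map by $u^e$, and the restrictions of $u$ to the disjoint schemes $\varepsilon_{\fm,e}$ may be arbitrary units. The units on $\varepsilon_{\fm,e}$ form an open of an affine space over $R/\fm$, in which the desired condition is open. Over an algebraic closure, $\varepsilon_{\fm,e}$ is a finite subscheme of a smooth curve, so it embeds into $\bG_m$. There every unit on it is an $e$-th power, because $e$ is invertible. So our open is nonempty. It has a rational point because $R/\fm$ is infinite, which proves the claim.

\emph{Excision.} With this $\rho$, distinct closed points $z$ of $\Spec B'$ have distinct images in $M$. The map $(D_e)_{R/\fm}\to\bG_{m,R/\fm}$ is flat and unramified at $z$, with trivial residue field extension. By the fibral criterion, $D_e\to\bG_{m,R/(r)}$ is flat at $z$. This map is the reduction of $\varphi$ modulo $y$, and both $y$ and $\rho$ are nonzerodivisors. By the local criterion, $\varphi$ is flat at $z$. Consequently, $\varphi$ is flat everywhere and induces isomorphisms
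\begin{equation}\label{compl}\tag{$\dagger$}
\widehat\sO_{M,\varphi(z)}\xrightarrow{\ \sim\ }\widehat{B'_z}.
\end{equation}

Since $Z'$ is $R$-finite and $M$ is separated, $\varphi|_{Z'}$ is finite. Its fiber over $\varphi(z)$ is the single reduced point $z$, with the same residue field. By Nakayama's lemma, $\varphi|_{Z'}$ is an isomorphism onto a closed subscheme $Z''\subset M$. By \eqref{compl}, the closed subschemes $Z'\subset\varphi^{-1}(Z'')$ of $\Spec B'$ agree after completion at every closed point, so they are equal.

Finally, we invert $r$. The scheme $Z''\ir\subset\bG_{m,R[1/r]}$ is finite over $R\ir$, so it is also closed in $\bA^1_{R[1/r]}$.
\end{proof}

\section{Descending to the affine line over $R\ir$}\label{sec:A1}

The next lemma combines three known results. It is the only place where isotropy is used.

\begin{lem}\label{descend}
Let $G$ be a totally isotropic reductive group over a Noetherian ring $A$, and let $P\subset G$ be a parabolic. Let $S'\to\bA^1_A$ be a flat morphism from a Noetherian affine scheme whose base change to an $A$-finite closed subscheme $Z\subset\bA^1_A$ is an isomorphism. Every $G$-torsor $\sE$ over $S'$ that reduces to an $\sR_u(P)$-torsor over $S'\setminus Z$ is trivial.
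\end{lem}

\begin{proof}
By \cite[Lemma 7.2 (b) and Example 7.3]{Ces22}, the map
\[
H^1(\bA^1_A\setminus Z,\sR_u(P))\to H^1(S'\setminus Z,\sR_u(P))
\]
is surjective. By Moret-Bailly's patching theorem, in the form \cite[Lemma 7.1]{Ces22}, $G$-torsors over $S'$ and $\bA^1_A\setminus Z$ that are identified over $S'\setminus Z$ glue. So $\sE$ is the pullback of a $G$-torsor over $\bA^1_A$ that is trivial over every affine $(\bA^1_A\setminus Z)$-scheme. For totally isotropic $G$ and any ring $A$, such a torsor is trivial by \cite[Theorem 4.2]{CF23}, as restated in \cite[Corollary 2.2]{Ces24}.
\end{proof}

\begin{prop}\label{relcurve}
Let $R$, $r$, $C$, $Z$, and $B$ be as in Proposition \ref{Lindel}, and let $s\in Z(R)$. Let $\sT\subset\sP\subset\sG$ be a tame maximal torus and a parabolic subgroup of a reductive $B\ir$-group such that $s^*\sG$ is totally isotropic. Let $A$ be a finite type $R\ir$-algebra. If a $\sG$-torsor $\sE$ over $B\otimes_RA$ reduces to an $\sR_u(\sP)$-torsor away from $Z_A$, then $s^*\sE$ is trivial.
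\end{prop}

\begin{proof}
The section $s$ makes $B$ an $R$-pointed pair. Proposition \ref{equate} gives a pointed cover $B'$ over which $(\sG,\sP)$ is isomorphic to the base change of its $s$-pullback. The base change to $A$ of the map of Proposition \ref{Lindel} satisfies the assumptions of Lemma \ref{descend}. Hence $\sE$ is trivial over $B'\otimes_RA$. Since $s$ lifts to $B'$, the torsor $s^*\sE$ is trivial.
\end{proof}

To handle finite residue fields, we use Panin's finite field trick once, for a constant group.

\begin{lem}\label{infinite}
Let $R$ be a Noetherian semilocal ring, let $A$ be a finite type $R$-algebra, and let $G$ be a totally isotropic reductive $A$-group. A $G$-torsor $E$ that is trivial over $A\otimes_RR(t)$ is trivial.
\end{lem}

\begin{proof}
The torsor $E$ is trivial over $A[t,\frac1q]$ for some $q\in R[t]$ that is nonzero modulo every maximal ideal. The complement of $\Spec R[t,\frac1q]$ in $\bP^1_R$ is $R$-finite. Let $Z$ be its union with the zero section.

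By \cite[Lemmas 6.1 and 6.3]{Ces22}, there are an affine \'etale $\bP^1_R$-scheme $C$, in which the preimage $\wt Z$ of $Z$ is $R$-finite and has an $R$-point, and a flat map $C\to\bA^1_R$ that sends $\wt Z$ isomorphically onto a closed subscheme whose preimage is $\wt Z$. By Lemma \ref{descend} with $P=G$, the torsor $E$ is trivial over $C_A$. Since $C_A$ has an $A$-point, $E$ is trivial.
\end{proof}

\section{The tame case of the Nisnevich conjecture}\label{sec:main}

\begin{thm}\label{main}
Let $\cO$ be either a perfect field, with $\pi=0$, or a discrete valuation ring with perfect residue field and uniformizer $\pi$. Let $R$ be a Noetherian semilocal domain that is flat over $\cO$ with geometrically regular fibers, and let $r\in R$ be nonzero. Suppose that $\pi$ and $r$ lie in every maximal ideal $\fm$ of $R$, and that either $r=\pi$, or $r\notin\fm^2+(\pi)$ for every $\fm$. Let $G$ be a tame reductive $R\ir$-group.
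\begin{enumerate}[label=\upshape(\alph*)]
\item If $\cO$ is a field and $G$ is totally isotropic, then, for every finite type $\cO$-algebra $W$,
\[
\Ker\bigl(H^1(R\ir\otimes_\cO W,G)\to H^1(\Frac(R)\otimes_\cO W,G)\bigr)=\{*\}.
\]
\item If $G$ is quasi-split, then
\[
\Ker\bigl(H^1(R\ir,G)\to H^1(\Frac(R),G)\bigr)=\{*\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be a torsor in the kernel. In case (a), let $T$ be a tame maximal torus and put $P=G$. In case (b), put $W=\cO$, let $P$ be a Borel subgroup, and let $T\subset P$ be a maximal torus, which is tame by \S\ref{tamegroups}. Fix an $N$ invertible in $\cO$ such that $T$ extends over $R[r^{1/N}]$.

\emph{Reduction to the geometric case.} By Popescu's theorem \cite[Tag 07GC]{SP}, the ring $R$ is a filtered colimit of smooth $\cO$-algebras. We semilocalize them at the preimages of the maximal ideals of $R$. All our data descend to some stage, including the extension of $T$, the total isotropy, and the trivialization of $E$ after inverting a nonzero element of $R$. The condition on $r$ descends as well.

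So we may assume that $R$ is the semilocal ring of a smooth, affine, integral $\cO$-scheme $X$ at points $x_1,\dots,x_n\in V(\pi,r)$. After shrinking $X$, the groups $T\subset P\subset G$ are defined over $X\ir$, the torus extends over $X[r^{1/N}]$, and $E$ is defined over $X\ir\otimes_\cO W$. Since the residue field of $\cO$ is perfect, we may also assume that $V(r)$ is $\cO$-smooth unless $r=\pi$. By Lemma \ref{infinite}, we may now replace $\cO$, $X$, $R$, and $W$ by $\cO(t)$, $X_{\cO(t)}$, $R(t)$, and $W\otimes_\cO\cO(t)$. The residue field of $\cO$ is then infinite, and we no longer need it to be perfect.

\emph{The bad locus.} We claim that, after shrinking $X$, the torsor $E$ reduces to an $\sR_u(P)$-torsor away from a closed subset of $X\ir$ of codimension $>\dim(\cO)$. In case (a), this is the assumption on $E$.

In case (b), we argue as in the proof of \cite[Proposition 4.2]{Ces22}. The scheme $E/P$ is proper, so a generic section of $E$ gives a generically trivial reduction of $E$ to $P$ away from codimension $2$. The induced torsor under $P/\sR_u(P)\simeq T$ extends to the regular scheme $X\ir$ by \cite[Corollaire 6.9]{CTS79}. It is trivial over $R\ir$ by Lemma \ref{tori}, so it is trivial after shrinking $X$. This proves the claim.

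\emph{Conclusion.} Let $Y$ be the closure in $X$ of this closed subset. It has no irreducible component in $V(r)$. If $Y$ contains no $x_j$, then over the affine scheme $\Spec(R\ir\otimes_\cO W)$ the torsor $E$ reduces to $\sR_u(P)$, so it is trivial.

Otherwise, take $C$, $Z$, $s$, and $\nu$ from Proposition \ref{curve}, and let $B$ be the semilocal ring of $C$ at the closed points of $Z$. Since $\nu^*(r)$ divides $r$, the map $\nu$ sends $\Spec B\ir$ into $X\ir$. Let $\sT\subset\sP\subset\sG$ and $\sE$ be the pullbacks of $T\subset P\subset G$ and $E$. The torus $\sT$ is tame, since it is split by a finite \'etale cover of $B[\nu^*(r)^{1/N}]$. Proposition \ref{relcurve}, with $A=R\ir\otimes_\cO W$, shows that $s^*\sE=E$ is trivial.
\end{proof}

\begin{eg}
Theorem \ref{main} contains the positive assertions of Theorem \ref{main-ann}. If $R$ contains a field, take $\cO$ to be the prime field. If $R$ is unramified of mixed characteristic $(0,p)$, take $\cO=\bZ_{(p)}$. Then $R/(r)$ is unramified exactly when either $r\in pR^\times$ or $r\notin\fm^2+(p)$.
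\end{eg}

We turn to unstable $K_1$. For a group scheme $G$ over a ring $A$, consider the normal subgroup
\[
G(A)^0=\{\gamma(1)\mid\gamma\in G(A[t]),\ \gamma(0)=1\}\subset G(A).
\]
Suppose that $G$ is reductive and that each of its nontrivial semisimple normal subgroups contains $\bG_m^2$. Then $K_1^G(A)$ is the quotient of $G(A)$ by its elementary subgroup, which is generated by the unipotent radicals of two opposite strictly proper parabolics.

\begin{cor}\label{K1}
In the setting of Theorem \ref{main} {\upshape(a)}, with $K=\Frac(R)$, we have
\[
G(R\ir)\cap G(K)^0=G(R\ir)^0.
\]
If every nontrivial semisimple normal subgroup of $G$ contains $\bG_m^2$, then $K_1^G(R\ir)\hookrightarrow K_1^G(K)$.
\end{cor}

\begin{proof}
We use the familiar passage from loops to torsors over a nodal curve. Put
\[
W=\{w\in\cO[t]\mid w(0)=w(1)\},\quad\text{so that}\quad A\otimes_\cO W=A[t]\times_{A\times A}A
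\]
for every $\cO$-algebra $A$. For $g\in G(R\ir)$, glue the trivial torsors over $R\ir[t]$ and $R\ir$ by $(1,g)$, using Milnor patching for torsors (see \cite[Proposition 3.1]{Liu26}). For an $R\ir$-algebra $A$, the resulting torsor is trivial over $A\otimes_\cO W$ if and only if $g\in G(A)^0$. So the first assertion follows from Theorem \ref{main} (a).

Elementary elements of $G(K)$ lie in $G(K)^0$. Under the rank assumption, $K_1^G(A[t])=K_1^G(A)$ for every regular ring $A$ that contains a field, by the main theorem of \cite{Sta22}. So elements of $G(R\ir)^0$ are elementary, and the second assertion follows.
\end{proof}

\begin{cor}\label{models}
Let $G$ be as in Theorem \ref{main} {\upshape(a)} or {\upshape(b)}, and let $H$ be any reductive $R\ir$-group. If $G_{\Frac(R)}\simeq H_{\Frac(R)}$, then $G\simeq H$.
\end{cor}

\begin{proof}
The quotient $\underline{\mathrm{Isom}}(G,H)/G^{\mathrm{ad}}$ is an \'etale locally constant scheme by \cite[XXIV, 1.10]{SGA3}. Its connected components are finite \'etale over the normal ring $R\ir$, so the generic section given by our isomorphism extends over $R\ir$. The fiber of $\underline{\mathrm{Isom}}(G,H)$ over this section is a generically trivial $G^{\mathrm{ad}}$-torsor. Theorem \ref{main} applies to $G^{\mathrm{ad}}$, so this torsor has a point.
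\end{proof}

\begin{cor}\label{forms}
Let $(R,r)$ be a regular pair that contains a field of characteristic $\neq2$. Let $q_0$ and $q_1$ be nondegenerate quadratic forms over $R$ such that $q=q_0\perp rq_1$ contains a hyperbolic plane over $R\ir$. A nondegenerate quadratic form $q'$ on a finite projective $R\ir$-module that is isometric to $q$ over $\Frac(R)$ is isometric to $q$.
\end{cor}

\begin{proof}
Diagonalize $q_0$ and $q_1$ and group the entries of $q$ into pairs. The special orthogonal groups of the pairs give a maximal torus of $\SO(q)$. It is split by adjoining square roots, so it is tame. The hyperbolic plane makes $\SO(q)$ totally isotropic. The \'etale double cover $\underline{\mathrm{Isom}}(q,q')/\SO(q)$ has a generic section, which extends by normality. The fiber over this section is a generically trivial $\SO(q)$-torsor, so Theorem \ref{main} (a) applies.
\end{proof}

\section{Failure for wildly ramified groups}\label{sec:wild}

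The last assertion of Theorem \ref{main-ann} comes from the singularities of Artin--Schreier covers. For $p=2$, the variety $Q$ below is the split affine quadric of dimension $4$, whose nontrivial rank $2$ bundle is classical.

\begin{prop}\label{wild}
Let $p$ be a prime, let $R$ be the local ring of $\bF_p[r,x_1,x_2,y_1,y_2]$ at the origin, and consider the finite \'etale $R\ir$-algebra
\[
A=R\ir[z]/(z^p-r^{p-1}z-x_1y_1-x_2y_2).
\]
The quasi-split, semisimple, simply connected group $G=\Res_{A/R[1/r]}(\SL_2)$ has a nontrivial, generically trivial torsor over $R\ir$.
\end{prop}

\begin{proof}
We have $H^1(R\ir,G)=H^1(A,\SL_2)$, and $\SL_2$-torsors over fields are trivial. So it suffices to find a nonfree projective $A$-module of rank $2$ with trivial determinant.

Consider the smooth affine fourfold
\[
Q=\Spec\Lambda,\qquad\Lambda=\bF_p[z,x_1,x_2,y_1,y_2]/(z^p-z-x_1y_1-x_2y_2).
\]
The subscheme $V(x_1,x_2)$ is a disjoint union of $p$ affine planes. Its complement $U$ is a Zariski locally trivial $\bA^2$-bundle over $\bA^2\setminus\{0\}$. By homotopy invariance and localization \cite{Qui73}, we have $K_1(U)\simeq\bF_p^\times\oplus\bZ$ and an exact sequence
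\[
K_1(U)\to\bZ^p\to K_0(Q).
\]
Since $p>1$, one of the planes, say $L$, has $[\sO_L]\ne0$ in $K_0(Q)$. The normal bundle of $L$ is trivial and $Q$ is affine, so Serre's construction gives an extension $0\to\sO_Q\to\sV\to\mathscr I_L\to0$ with $\sV$ a vector bundle of rank $2$. It has trivial determinant, and $[\sV]=2-[\sO_L]\neq2$.

Define ring maps $\Lambda\to A\to\Lambda(\!(t)\!)$ by
\[
(z,x_i,y_i)\mapsto(z/r,\ x_i/r,\ y_i/r^{p-1})\quad\text{and}\quad(r,z,x_i,y_i)\mapsto(t,\ tz,\ tx_i,\ t^{p-1}y_i).
\]
The second map is well defined because a polynomial with nonzero constant term goes to a unit of $\Lambda[\![t]\!]$. The composite is the natural inclusion.

The map $K_0(\Lambda)\to K_0(\Lambda(\!(t)\!))$ is injective. Indeed, $K_0(\Lambda)\simeq K_0(\Lambda[\![t]\!])$, and in the localization sequence for the regular ring $\Lambda[\![t]\!]$ the pushforward from $t=0$ vanishes, because a projective $\Lambda$-module $F$ is the cokernel of $t$ on $F[\![t]\!]$. Hence $\sV$ is not free over $\Lambda(\!(t)\!)$, so $\sV\otimes_\Lambda A$ is not free.
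\end{proof}

\end{document}
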